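# The maximum number of maximum $k$-independent and generalized $k$-independent sets in trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of vertices is *generalized $k$-independent* if it induces no tree of order $k$, and *$k$-independent* if it induces no path of order $k$. For $k=3$ both notions describe dissociation sets. The largest number of maximum generalized $k$-independent sets in a tree of order $n$ was found by Zito for $k=2$, by Tu, Zhang and Shi for $k=3$, and by Li and Xu for $k=4$. We solve the problem for all $k$ and $n$. If $n=km+r$ with $m\ge1$ and $0\le r<k$, the maximum is
$$k^{m-1}+\binom{m+k-r-2}{m},$$
and we describe all extremal trees. We also determine exactly the largest number of maximum $k$-independent sets in a tree of order $n\ge Ck^2$, where $C$ is an absolute constant. In this second problem the extremal trees change shape at $k=9$.

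## 1 Introduction

All graphs here are finite and simple, and a *$k$-path* is a path with $k$ vertices. A *dissociation set* is a set of vertices inducing a subgraph of maximum degree at most one. The notion has two standard extensions. A set $S\subseteq V(G)$ is *$k$-independent* if $G[S]$ contains no $k$-path [7]. It is *generalized $k$-independent* if every component of $G[S]$ has fewer than $k$ vertices [3]. Both definitions give independent sets for $k=2$ and dissociation sets for $k=3$. A set of either kind is *maximum* if no set of the same kind is larger.

Answering a question of Wilf [8], Zito [10] found the largest number of maximum independent sets in a tree of order $n$. Tu, Zhang and Shi [7] proved that for maximum dissociation sets the answer is $3^{m-1}+m+1$, $3^{m-1}+1$ or $3^{m-1}$ when $n=3m$, $3m+1$ or $3m+2$, respectively. Li and Xu [3] developed a structure theory for generalized $k$-independent sets and used it to settle the case $k=4$. The papers [3, 7, 10] also describe the extremal trees. For $k=2,3$ the problem has been solved with the size of a maximum set prescribed, either alone [1, 6] or together with the order [4, 5]. For general $k$, Zhang and Xu [9] recently treated forests, and their work includes the trees of order less than $2k$.

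We settle the problem for trees in full. For all $k\ge2$ and $n=km+r$ with $m\geq 1$ and $0\le r<k$, the largest number of maximum generalized $k$-independent sets in a tree of order $n$ is
$$k^{m-1}+\binom{m+k-r-2}{m}.$$
This follows from a sharp bound for trees in which both the order and the size of a maximum set are prescribed, together with a list of all extremal trees. The extra parameter makes an induction possible, because a restriction on the component of one vertex can be imposed by attaching leaves to it.

We then turn to $k$-independent sets, for which we know of no earlier solution with $k\ge4$. Let $n\ge Ck^2$ and $m=\lfloor n/k\rfloor$. For $4\le k\le8$ the maximum is
$$k^{m-1}+\lfloor k/2\rfloor^{m}+m\sum_{1\le t<k/2}t^{m-1}$$
if $k$ divides $n$, and one less otherwise. The displayed value is attained by the analogue of the extremal tree of order $3m$ in [7]. For every $k\ge9$ a different tree does better, and we prove that it is extremal. For example, the maximum is $9^{m-1}+(7m+15)4^{m-2}+3^{m-1}$ when $k=9$. The range $n<Ck^2$ of this second problem remains open, and we show that our formula does not hold throughout it.

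Section 2 contains the lemmas for the first problem, which is solved in Section 3. Section 4 gives structure theorems for the second problem, and Section 5 applies them.

## 2 Generalized $k$-vertex covers

In Sections 2 and 3 we fix $k\ge2$. A *cover* of a forest $T$ is the complement of a generalized $k$-independent set. Let $\tau(T)$ be the minimum size of a cover and $\Phi(T)$ the number of minimum covers. Thus $\Phi(T)$ counts the maximum generalized $k$-independent sets.

For a rooted tree $T$, let $T_u$ be the subtree formed by $u$ and its descendants. Let $\sigma(S)$ be the order of the component of $T-S$ containing the root, with $\sigma(S)=0$ if the root is in $S$. Let $N_T(j)$ be the number of minimum covers $S$ with $\sigma(S)\le j$, so that $N_T(k-1)=\Phi(T)$. When $\tau(T)=1$, we call a vertex $u$ *admissible* if $\{u\}$ is a cover. We write $x_+=\max\{x,0\}$.

The first lemma is the usual greedy argument for trees (compare [2, 3, 7]).

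**Lemma 2.1.** *A tree $T$ with $\tau(T)=m\ge1$ has at least $km$ vertices. If $m\ge2$, then deleting a suitable edge splits $T$ into trees $T'$ and $B$ with $\tau(T')=m-1$ and $\tau(B)=1$.*

**Proof.** Root $T$, and choose $b$ as far from the root as possible subject to $|T_b|\ge k$. Put $B=T_b$ and $T'=T-V(B)$. Every cover of $T$ meets $B$ and restricts to a cover of $T'$. Conversely, $b$ together with any cover of $T'$ covers $T$. Hence $\tau(T')=m-1$, and the bound on the order follows by induction. ∎

Let $0\le s\le k-2$. An *$s$-dumbbell* is a tree of order $k+s$ obtained from a $(k-s)$-path, its *handle*, by attaching an arbitrary forest of order $s$ to each end. An *$s$-broom* is a tree of order $k$ obtained from a $(k-1-s)$-path by attaching an arbitrary forest of order $s+1$ to its last vertex. It is rooted at the first vertex of the path. All handle vertices of a dumbbell are admissible.

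For $j=k-1$ and $s<k$, the next lemma is due to Zhang and Xu [9].

**Lemma 2.2.** *Let $B$ be a rooted tree of order $k+s$ with $\tau(B)=1$. Then $N_B(j)\le1+(j-s)_+$ for $0\le j\le k-1$. If $1\le s\le k-2$ and $\Phi(B)=k-s$, then $B$ is an $s$-dumbbell.*

**Proof.** Let $U$ be the set of admissible vertices $u$ with $\sigma(u)\le j$. We may assume $|U|\ge2$. Choose $u\in U$ farthest from the root, and then $w\in U$ farthest from $u$. Let $K$ be the component of $B-u$ containing the root, and $K'$ the component of $B-w$ containing $u$. Then $U\setminus\{u\}\subseteq K$, $U\setminus\{w\}\subseteq K'$ and $K\cup K'=V(B)$. Therefore
$$|U|-2\le|K\cap K'|\le j+(k-1)-(k+s),$$
which is the required bound.

Suppose that equality holds with $j=k-1$ and $s\ge1$. Then $|K|=|K'|=k-1$ and all vertices of $K\cap K'$ are admissible. No leaf of $B$ is admissible, so $K\cap K'$ is just the interior of the $u$–$w$ path. Exactly $s$ further vertices hang from each of $u$ and $w$. ∎

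For $m\ge1$ and $r\ge0$, let $g(m,r)$ be the number of $m$-tuples of nonnegative integers with sum at most $k-2-r$, and put
$$f(m,r)=k^{m-1}+g(m,r).$$
Thus $g(m,r)=\binom{m+k-r-2}{m}$ for $r\le k-2$, and $g(m,r)=0$ otherwise. For $m\ge2$, conditioning on the last entry gives
$$g(m,r)=\sum_{i\ge0}g(m-1,r+i)=g(m-1,r)+g(m,r+1).\tag{1}$$

Let $m\ge2$ and $r\ge 0$, and let $T$ be a tree of order $km+r$. A vertex $v$ is a *hub* if $T-v$ has $m-1$ components $B_1,\dots,B_{m-1}$ of order $k$ and all its other components are smaller. We root each $B_i$ at its neighbour of $v$. The remaining $k+r$ vertices form a tree $B_0$, which we root at $v$.

**Definition 2.3.** For $r\ge k-1$, the family $\mathcal H(m,r)$ consists of all trees of order $km+r$ with a hub. For $r\le k-2$ we require in addition that $B_0$ is an $r$-dumbbell rooted at an end of its handle, and that $B_1,\dots,B_{m-1}$ are $r$-brooms.

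For $2\le r\le k-1$, a tree of the family $\mathcal D(r)$ is obtained by joining a handle vertex of an $r_1$-dumbbell to a handle vertex of an $r_2$-dumbbell, where $r_1,r_2\ge1$ and $r_1+r_2=r$. If $r\le k-3$, both joined vertices must be ends of their handles.

**Lemma 2.4.** *If $T$ has order $km+r$ and a hub, then $\tau(T)=m$ and $\Phi(T)\le f(m,r)$. Equality holds if and only if $T\in\mathcal H(m,r)$.*

**Proof.** Every cover meets each of $B_0,\dots,B_{m-1}$. The hub $v$ together with any one vertex from each of $B_1,\dots,B_{m-1}$ is a cover. So $\tau(T)=m$, and exactly $k^{m-1}$ minimum covers contain $v$.

A minimum cover avoiding $v$ consists of one admissible vertex from each $B_i$, other than $v$, such that the $\sigma$-values have sum at most $k-1$. In each $B_i$, number these vertices $0,1,\dots$ in nondecreasing order of $\sigma$. By Lemma 2.2, vertex number $x$ satisfies
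$$\sigma\ge r+1+x\ \text{ in }B_0,\qquad \sigma\ge x\ \text{ in }B_i\ (i\ge1).\tag{2}$$
The numbers of the chosen vertices therefore have sum at most $L=k-2-r$, and there are at most $g(m,r)$ such covers. This finishes the proof if $L<0$.

Let $L\ge0$. Equality holds if and only if, for all $i$ and $0\le x\le L$, vertex number $x$ exists and attains its bound in (2). For necessity, consider the tuples with $x_0+x_i=L$. Dumbbells and brooms as in Definition 2.3 satisfy this condition.

Conversely, let $B$ have order $k+s$ and an admissible root. Suppose that $\sigma(u_i)=s+i$ for $1\le i\le j$, where $1\le j\le k-1-s$. Then $|B_{u_i}|=k-i$. As the root is admissible, $u_1$ is a child of the root. Every $u_i$ lies in $B_{u_1}$, since $|B_{u_i}|>s$. It follows successively that $u_{i+1}$ is the only child of $u_i$. Taking $(s,j)=(r,L+1)$ shows that $B_0$ is a dumbbell rooted as required. If $L\geq1$, taking $(s,j)=(0,L)$ shows that the other $B_i$ are $r$-brooms. If $L=0$, every rooted tree of order $k$ is an $r$-broom. ∎

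## 3 The maximum number of maximum generalized $k$-independent sets of a tree

In the following theorem $r$ may be any nonnegative integer.

**Theorem 3.1.** *Let $T$ be a tree of order $km+r$ with $\tau(T)=m\ge1$. Then $\Phi(T)\le f(m,r)$, and this is best possible for all $k$, $m$ and $r$. For $m\ge2$, equality holds if and only if $T\in\mathcal H(m,r)$, or $m=2$, $2\le r\le k-1$ and $T\in\mathcal D(r)$.*

**Proof.** We use induction on $m$. Lemma 2.2 settles $m=1$. In that case the extremal trees are the $r$-dumbbells if $1\le r\le k-2$, and all trees of order $k+r$ with $\tau=1$ otherwise.

Let $m\ge2$. Split $T$ into $T'$ and $B$ as in Lemma 2.1, and root them at the ends $v\in V(T')$ and $b\in V(B)$ of the deleted edge. Write $|B|=k+s$ and $|T'|=k(m-1)+r'$, so that $r'+s=r$ and $r',s\ge0$.

*Claim.* $N_{T'}(j)\le f(m-1,\,r'+k-1-j)$ for $0\le j\le k-1$.

**Proof of Claim.** Attach $k-1-j$ new leaves to $v$. Every set counted by $N_{T'}(j)$ is a cover of the enlarged tree. If there is such a set, the enlarged tree has $\tau=m-1$, and the induction hypothesis applies to it. ∎

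The minimum covers of $T$ are the sets $S\cup\{u\}$, where $S$ is a minimum cover of $T'$, $u$ is admissible in $B$, and $\sigma(S)+\sigma(u)\le k-1$. By Lemma 2.2,
$$\Phi(T)\le\sum_S\bigl(1+(k-1-s-\sigma(S))_+\bigr)=N_{T'}(k-1)+\sum_{j=0}^{k-2-s}N_{T'}(j).\tag{3}$$
Put $s'=\min\{s,k-1\}$. The Claim and (1) give
$$\begin{aligned}\Phi(T)&\le(k-s')k^{m-2}+g(m-1,r')+g(m,r+1)\\&=f(m,r)-s'k^{m-2}+\bigl(g(m-1,r')-g(m-1,r)\bigr).\end{aligned}\tag{4}$$
The last bracket counts the $(m-1)$-tuples whose sum lies in $(k-2-r,\,k-2-r']$. There are at most $(k-1)^{m-2}$ choices for their first $m-2$ entries, and then at most $s'$ for the last entry. Hence $\Phi(T)\le f(m,r)$. The bound is attained by Lemma 2.4.

Now suppose that equality holds. Then the Claim is tight for every $j$ occurring in (3). If $m\ge3$, then $(k-1)^{m-2}<k^{m-2}$ forces $s=0$. If $m=2$, the roles of $T'$ and $B$ can be exchanged. So two cases remain.

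**Case 1.** $s=0$.

Here $N_{T'}(0)=k^{m-2}$, so $\tau(T'-v)=m-2$ and $\Phi(T'-v)=k^{m-2}$. Since $g(p,q)\le(k-1-q)_+^{\,p}$, we have $f(p,q)\le k^p$, with equality only for $(p,q)=(1,0)$. As $\Phi$ is multiplicative over components, $T'-v$ has $m-2$ components of order $k$ and the others are smaller. Thus $v$ is a hub of $T$, and $T\in\mathcal H(m,r)$ by Lemma 2.4.

**Case 2.** $m=2$ and $r',s\ge1$.

Equality in (4) requires $(k-1-r')_+-(k-1-r)_+=s'$, which gives $r\le k-1$. Moreover $\Phi(T')=k-r'$ and $N_{T'}(0)=1$. By Lemma 2.2, $T'$ is an $r'$-dumbbell and $v$ lies on its handle. If $r\le k-3$, then also $N_{T'}(r'+1)=2$, so $v$ is an end of the handle. The same holds for $B$ by symmetry, and hence $T\in\mathcal D(r)$.

Finally, let $T\in\mathcal D(r)$. Then $\tau(T)=2$, and $(k-r_1)+(k-r_2)-1=k+g(1,r)$ minimum covers contain an end of the joining edge. If $r\ge k-2$, this number already equals $f(2,r)$. If $r\le k-3$, there is a further cover for each pair $x_1,x_2\geq 0$ with $(r_1+1+x_1)+(r_2+1+x_2)\le k-1$. There are $g(2,r+1)$ such pairs, so the total is $f(2,r)$ by (1). ∎

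**Corollary 3.2.** *Let $m\ge1$. The maximum of $\Phi$ is $k^{m-1}+\binom{m+k-r-2}{m}$ over each of the following classes:*

*(1) the trees of order $km+r$, where $0\le r\le k-1$;*

*(2) the trees whose maximum generalized $k$-independent sets have size $(k-1)m+r$, where $0\le r\le k-2$.*

*In both classes the extremal trees are those found in Theorem 3.1 and its proof.*

**Proof.** In both classes $\tau(T)\le m$ by Lemma 2.1, and $\tau(T)=m$ implies $|T|=km+r$. If $1\le\tau(T)=m'<m$, then $|T|-km'\ge k-1$, so $\Phi(T)\le k^{m'-1}<f(m,r)$. The case $\tau(T)=0$ occurs only in (2), where $\Phi(T)=1<f(m,r)$. ∎

For $k=3$ this gives the main theorem of [7]. The exceptional tree $LT_8$ of that paper is the only member of $\mathcal D(2)$.

## 4 The structure theorems for $k$-vertex covers

From now on
$$k\ge4,\qquad h=\lfloor k/2\rfloor,\qquad \ell=\lfloor(k-1)/2\rfloor=k-1-h.$$
A *cover* now means a set meeting every $k$-path. Let $\Psi(T)$ be the number of minimum covers, that is, of maximum $k$-independent sets. Unless stated otherwise, $o(\cdot)$ refers to $m/k\to\infty$ and is uniform in $k$.

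We use the following result of [7, Section 2]: *in a forest, the minimum size of a cover equals the maximum number of disjoint $k$-paths.* A tree is *tiled* if its vertex set is partitioned into $k$-paths, called *blocks*. The minimum covers of a tiled tree are thus the covers with one vertex in each block.

The *depth* left in a rooted tree by deleting some vertices is the largest order of a remaining path that starts at the root. It is $0$ if the root is deleted. A rooted $k$-path has *type* $a\in\{0,\dots,\ell\}$ if its shorter side has $a$ vertices. Label the root $0$, the longer side $1,\dots,k-1-a$ going outwards, and the shorter side $k-a,\dots,k-1$. Deleting vertex $i$ leaves depth
$$\delta_a(0)=0,\qquad \delta_a(i)=\min\{\max\{i,a+1\},\,k-a\}\quad(1\le i\le k-1).$$
Consequently, for $0\le j\le h$,
$$|\{i:\delta_a(i)\le j\}|=\begin{cases}1,&j\le a,\\ j+1,&j>a.\end{cases}\tag{5}$$

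**Lemma 4.1.** *For any types $a$ and $c$, at most $3k^2/4$ pairs $(i,j)$ satisfy $\delta_a(i)+\delta_c(j)\le k-1$.*

**Proof.** We have $\delta_a(i)+\delta_a(k-i)\ge k$ for $1\le i\le k-1$. So for $i,j\ge1$, the pairs $(i,j)$ and $(k-i,k-j)$ cannot both qualify. The count is at most $(k-1)^2/2+2k-1\le3k^2/4$. ∎

Let $1\le d\le k-1$. Call $(x_1,\dots,x_M)$ *$d$-feasible* if $x_i\le k-1-d$ for all $i$ and $x_i+x_j\le k-2$ for all $i\ne j$. Let $W(d;a_1,\dots,a_M)$ be the number of label vectors $(i_1,\dots,i_M)$ for which $(\delta_{a_1}(i_1),\dots,\delta_{a_M}(i_M))$ is $d$-feasible.

This number has the following meaning. Suppose that a cover of a rooted tree leaves depth $d$, and join the root to the roots of $M$ new $k$-paths of types $a_1,\dots,a_M$. Then $W(d;a_1,\dots,a_M)$ counts the extensions of the cover by one vertex from each new path. We write $W_M(d)$ when all types are $0$. It is nonincreasing in $d$.

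**Lemma 4.2.** *(1) We have*
$$W_M(d)=\begin{cases}h^M+M\sum_{t=d}^{\ell}t^{M-1},&d\le\ell,\\ (k-d)^M,&d>\ell.\end{cases}$$

*(2) We have $W_M(h)\ge h^M$. As $M/k\to\infty$, $W_M(1)=(1+o(1))W_M(h)$ and $W_M(h+1)=o(W_M(h))$.*

*(3) The sum $\sum_{i=1}^{k-1}W_M(\delta_a(i))$ is strictly decreasing in $a$ for $0\le a\le h-1$.*

**Proof.** (1) If all entries are at most $h-1$, the conditions on pairs hold automatically. This is always the case when $d>\ell$. In any other feasible vector, exactly one entry equals $k-1-t$ for some $d\le t\le\ell$, and the other entries are arbitrary in $\{0,\dots,t-1\}$.

(2) By (1),
$$W_M(1)-W_M(h)=M\sum_{t=1}^{h-1}t^{M-1}\le h^M\,\frac Mh\sum_{j\ge1}e^{-j(M-1)/h}=o(h^M).$$
The ratio $W_M(h+1)/W_M(h)$ equals $(1-1/h)^M$ for even $k$, and $1/(1+M/h)$ for odd $k$.

(3) In passing from $a$ to $a+1\le h-1$, exactly $a+1$ depths rise from $a+1$ to $a+2$, and $a$ depths fall from $k-a$ to $k-a-1$. The sum loses $M(a+1)^M$. It gains $a((a+1)^M-a^M)\le aM(a+1)^{M-1}$, which is smaller. ∎

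The first structure theorem says that when many paths are attached to one vertex, it is best to attach them by their ends.

**Theorem 4.3.** *If $M\ge3k$, then $W(d;a_1,\dots,a_M)\le W_M(d)$. The inequality is strict if $d=1$ and some $a_i$ is nonzero.*

**Proof.** For $d>\ell$ this follows from (5), so let $d\le\ell$. Let $E_0$ count the feasible choices with all depths at most $h-1$. For $d\le t\le\ell$, let $E_t$ count those with one depth equal to $k-1-t$. By (5), $E_0\le h^M$.

Let $t\ge2$, and let $s$ be the number of indices $i$ with $a_i\ge t-1$. A path of smaller type attains depth $k-1-t$ exactly once. So (5) gives
$$E_t\le sk\,t^{M-s}+(M-s)t^{M-1-s}.$$
For $s=0$ the right side is $Mt^{M-1}$. For $s\ge1$ it is at most $(k+M/2)t^{M-1}\le\frac56Mt^{M-1}$. This proves the theorem for $d\ge2$.

Let $d=1$, and suppose that some $a_i$ is nonzero. Clearly $E_1\le Mk$. If $k\ge5$, then $E_2$ falls short of $M2^{M-1}$ by at least $M2^{M-1}/6>Mk$. If $k=4$, then $E_0$ falls short of $2^M$ by at least $2^{M-1}>Mk$. In both cases the total is less than $W_M(1)$. ∎

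The second structure theorem describes the tiled trees with many minimum covers.

**Theorem 4.4.** *Let $T$ be a tiled tree with $m$ blocks and $\Psi(T)>k^{m-1}$, where $m/k$ exceeds a suitable absolute constant. Then some block $B_0$ has a vertex $v$ such that*

*(1) every other block is adjacent to $B_0$, and each component of $B_0-v$ is adjacent to at most one other block;*

*(2) every set formed by $v$ and one vertex from each other block is a cover.*

**Proof.** Contracting the blocks gives a tree on $m$ vertices. Let $t$ be its matching number. Lemma 4.1 gives $\Psi(T)\le(3/4)^tk^m$, so $t<4\ln k$. By König's theorem, some block $B_0$ is adjacent to $D\ge(m-1)/(4\ln k)$ other blocks. Note that $D/\ln k\to\infty$.

Let $v\in B_0$ be adjacent to the most other blocks. For $u\in B_0\setminus\{v\}$, at least $D/2$ blocks are adjacent to $B_0-u$. From them we can form at least $D/4-1$ disjoint pairs, the two blocks of each pair being adjacent to the same component of $B_0-u$. By Lemma 4.1, at most $k^m(3/4)^{D/4-1}<k^{m-2}$ minimum covers avoid $v$. Hence more than $(1-1/k)k^{m-1}\ge\frac34k^{m-1}$ minimum covers contain $v$.

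By Lemma 4.1 again, no two blocks other than $B_0$ are adjacent to each other or to the same component of $B_0-v$. This proves (1). The number of minimum covers containing $v$ is now a product of $m-1$ integers, each at most $k$. It exceeds $(k-1)k^{m-2}$, so every factor equals $k$. This proves (2). ∎

In a tree satisfying (1) and (2), we call $B_0$ the *central block* and root it at $v$. Every other block is rooted at its vertex adjacent to $B_0$. It is a *leg* if it is adjacent to $v$, and a *rider* otherwise. There is at most one rider on each side of $v$.

Suppose that a side has $s$ vertices and carries a rider of type $c$, attached at distance $p$ from $v$. The largest depth that one deletion can leave in the rider is $\min\{k-1,k-c\}$. Thus condition (2) says precisely that every rider satisfies
$$\max\{p,\,s-p+1\}\le c-1.\tag{6}$$
In particular, $p\le\ell-1$ and $s\le2\ell-3$. Let $X(T)$ be the number of minimum covers avoiding $v$, so that $\Psi(T)=k^{m-1}+X(T)$.

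## 5 The maximum number of maximum $k$-independent sets of a tree

Let $S_{k,m}$ consist of a central block of type $0$ and $m-1$ legs of type $0$. Its minimum covers avoiding $v$ correspond to the $1$-feasible $m$-tuples of nonnegative integers, so $X(S_{k,m})=W_m(1)$.

For $k\ge9$, put $a_0=k+2-2\ell$. This is $3$ for odd $k$ and $4$ for even $k$, and $a_0\le4h/5$. Let $R_{k,m}$ consist of a central block of type $a_0$, $m-2$ legs of type $0$, and one rider of type $\ell$. The longer side of the central block has $2\ell-3$ vertices, and the rider is attached to the middle one. So $p=\ell-1$ and (6) holds.

Put $\varepsilon=h$ for even $k$ and $\varepsilon=0$ for odd $k$, and define
$$Y(a,p)=k\sum_{i=1}^{p}W_{m-2}(\delta_a(i))+\sum_{i=p+1}^{k-1}W_{m-2}(\delta_a(i)).$$
For $p\le\ell-1$, this is decreasing in $a\in\{0,\dots,h-1\}$. This follows from Lemma 4.2(3) and the fact that $\delta_a(i)=\max\{i,a+1\}$ for $i\le p$.

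If there is a rider on the longer side, call a minimum cover *exceptional* if its deletion leaves $v$ and the root of that rider in the same component.

**Lemma 5.1.** *Let $T$ have a central block of type $a\le h-1$, $m-2$ legs of type $0$, and a rider on the longer side at distance $p$ that satisfies (6). Then exactly $Y(a,p)$ nonexceptional minimum covers avoid $v$. If $p=\ell-1$, then there are exactly $\varepsilon$ exceptional covers.*

**Proof.** Let $i\ge1$ be the label deleted from the central block. If $i\le p$, any vertex of the rider may be deleted. If $i>p$, a nonexceptional cover deletes its root. In both cases the legs allow $W_{m-2}(\delta_a(i))$ choices.

If $p=\ell-1$, the rider has type $\ell$. An exceptional cover leaves a path from $v$ into the rider with at least $2\ell+1$ vertices. This is impossible for odd $k$. For even $k$ the rider must have depth exactly $h$, which allows $h$ choices, and all other neighbours of $v$ must be deleted. By (6) the shorter side is nonempty and these $h$ sets are covers. ∎

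**Theorem 5.2.** *There is an absolute constant $C$ such that the following holds. Let $k\ge4$, $n\ge Ck^2$ and $m=\lfloor n/k\rfloor$. The maximum number of maximum $k$-independent sets in a tree of order $n$ is*
$$\begin{cases}k^{m-1}+W_m(1),&\text{if }k\le8\text{ and }k\mid n;\\ k^{m-1}+W_m(1)-1,&\text{if }k\le8\text{ and }k\nmid n;\\ k^{m-1}+Y(a_0,\ell-1)+\varepsilon,&\text{if }k\ge9.\end{cases}$$
*In the first case $S_{k,m}$ is the only extremal tree. In the third case the maximum is attained by $R_{k,m}$ with $n-km$ leaves attached to the root of its rider.*

**Proof.** First let $n=km$, and let $T$ be extremal. A tree without $m$ disjoint $k$-paths has at most $k^{m-1}$ minimum covers. So $T$ is tiled, and Theorem 4.4 applies. Reattach every leg by an end, and call the result $T_0$. By Theorem 4.3, $T_0$ is also extremal. Let $a$ be the type of its central block.

Let $Q$ be the subtree formed by three blocks of $T_0$:

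- the central block;
- the rider on the longer side, or a leg if there is no such rider;
- the rider on the shorter side, or another leg if there is no such rider.

Let $N$ be the number of minimum covers of $Q$ that leave depth between $1$ and $h$ at $v$, and put $w=W_{m-3}(h)$. By Lemma 4.2(2),
$$X(T_0)=(N+o(h^3))\,w.\tag{7}$$
The same formula holds for $S_{k,m}$ with $N=h^3$. For $k\geq9$ it holds for $R_{k,m}$ with $N=h\rho^*$, where
$$\rho^*=(\ell-1)(k-1)+h\ge\tfrac{32}{25}h^2.$$
Indeed, $\rho^*=2(h-1)^2$ for even $k\ge10$, and $\rho^*=2h^2-h$ for odd $k\ge9$.

Since $T_0$ is extremal, $N>0$, and so $a\le h-1$. A cover counted by $N$ deletes one of the labels $1,\dots,h$ of the central block. All of these lie on the longer side. We bound $N$ by $\lambda\rho$, where $\lambda$ counts the choices in the third block and $\rho$ those in the first two. By (5) and (6), the following hold.

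* If the third block is a leg, then $\lambda=h$. If it is a rider, then $\lambda\le h-1$, and $\lambda=1$ unless its type is at most $h-3$.
* If the second block is a leg, then $\rho=h^2$.
* Let the second block be a rider of type $c$ at distance $p$. If $c<h-1-p$, then $2p+2<h$ and $\rho\le pk+(h-p)^2\le\frac54h^2$. Otherwise $\rho=p(k-1)+h$.

**Case 1.** $n=km$ and $k\le8$.

The longer side has at least $\ell+1>2\ell-3$ vertices, so it carries no rider. By (7), $\lambda h^2\ge h^3-o(1)$, so the shorter side carries none either. Hence $X(T_0)=\sum_{i=1}^{k-1}W_{m-1}(\delta_a(i))$, and Lemma 4.2(3) gives $a=0$. Depth $1$ now occurs in the central block, so the strict part of Theorem 4.3 gives $T=T_0=S_{k,m}$.

**Case 2.** $n=km$ and $k\ge9$.

By (7), $\lambda\rho\ge h\rho^*-o(h^3)$. Since $\frac{32}{25}>\frac54$, the longer side carries a rider and $\rho=p(k-1)+h$. It follows that $\ell-1-p=o(h)$ and $\lambda>1$.

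By (6), an exceptional cover leaves a path from $v$ into this rider with at least $2p+3$ vertices. Each leg then allows at most $k-2p-3\le1+o(h)\le h/2$ choices. So there are at most $k^3(h/2)^{m-3}=o(w)$ exceptional covers.

Next, $\delta_{a_0}(i)>i$ only for $i\le a_0$. Lemma 4.2(1) therefore gives
$$Y(0,\ell-1)-Y(a_0,\ell-1)\le16km\,a_0^{m-3}=o(w).$$
Comparing $T_0$ with $R_{k,m}$, we obtain
$$X(T_0)\ge Y(0,\ell-1)-o(w).\tag{8}$$

*Claim.* The shorter side carries no rider.

**Proof of Claim.** Suppose that it carries one, of type $c'$. Since $\lambda>1$, we have $c'\le h-3$. We count the nonexceptional minimum covers avoiding $v$.

A cover that deletes a vertex of the shorter side leaves depth at least $h+1$ in the central block, and it deletes the root of the rider on the longer side. There are at most $k^2W_{m-3}(h+1)=o(k^2w)$ such covers.

Now fix a deleted label $i$ on the longer side and a deleted vertex of the rider on that side. The latter has $k$ choices if $i\le p$, and one choice otherwise. The depths in the other rider and in the $m-3$ legs form an $i$-feasible vector. By Theorem 4.3, these blocks allow at most
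$$W(i;c',0,\dots,0)\le W_{m-2}(i)$$
choices.

For $i\le p$ we can improve this bound. Label $h-1$ of the rider of type $c'$ leaves depth $h-1$ in it, and so contributes exactly $w$ to $W(i;c',0,\dots,0)$. In $T_0$, however, this label leaves a path from $v$ into the rider with at least $h+1$ vertices. It therefore yields at most $W_{m-3}(h+1)=o(w)$ covers. Altogether,
$$X(T_0)\le Y(0,p)-pk\,w+o(k^2w).$$
Since $p\ge k/4$ and $Y(0,p)\le Y(0,\ell-1)$, this contradicts (8). ∎

Lemma 5.1 now gives $X(T_0)\le Y(0,p)+o(w)$. If $p<\ell-1$, then $Y(0,p)\le Y(0,\ell-1)-w$, contrary to (8). Thus $p=\ell-1$. By (6), $a\ge a_0$, and so
$$X(T_0)=Y(a,\ell-1)+\varepsilon\le Y(a_0,\ell-1)+\varepsilon=X(R_{k,m}).$$

**Case 3.** $n=km+r$ with $1\le r<k$.

For the upper bound we may assume that $T$ contains $m$ disjoint $k$-paths, which we again call blocks. Every minimum cover lies in their union. Choose a vertex $z$ outside the blocks that is adjacent to a block vertex $y$, and contract $zy$ to $y$. Every minimum cover remains a minimum cover, since a path avoiding it lifts to a path that avoids it and is at least as long. After $r$ contractions we reach a tiled tree. So $\Psi(T)$ is at most the maximum for order $km$.

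**Subcase 3.1.** $k\ge9$.

Let $y$ be the root of the rider of $R_{k,m}$. After a minimum cover is deleted, a path starting at $y$ inside the rider has at most $k-\ell$ vertices. By the description of exceptional covers in Lemma 5.1, any other path starting at $y$ has at most $\ell+1$ vertices. Both numbers are at most $k-2$. So attaching $r$ leaves to $y$ destroys no minimum cover.

**Subcase 3.2.** $k\le8$.

Suppose that $\Psi(T)=\Psi(S_{k,m})$. By Case 1, the last contraction, of an edge $zy$ in a tree $T_1$, produces $S_{k,m}$. Moreover, every minimum cover of $S_{k,m}$ covers $T_1$.

If $z$ is not a leaf, then it is adjacent to the root of a leg. A minimum cover containing $v$ and the far end of this leg leaves a $k$-path in $T_1$, a contradiction.

If $z$ is a leaf, we obtain a contradiction from any minimum cover of $S_{k,m}$ that leaves a $(k-1)$-path starting at $y$. Let $j$ be the distance from $y$ to $v$. If $j\le k-2$, keep $v$, the path from $v$ to $y$, and $k-2-j$ vertices of another branch, and cut all remaining branches next to $v$. If $j\ge k-1$, delete $v$ and, when $y$ lies on a leg, a suitable end of that leg. Hence $\Psi(T)\le\Psi(S_{k,m})-1$.

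Finally, attach $r$ leaves to vertex $k-2$ of the central block of $S_{k,m}$. The only minimum cover destroyed consists of vertex $k-1$ of that block and the roots of all legs. So the bound is attained. ∎

The hypothesis $n\ge Ck^2$ cannot be weakened to $n\ge Ck$. To see this, fix $m\ge3$ and let $k\to\infty$. Lemmas 4.2(1) and 5.1 give
$$\Psi(R_{k,m})\sim\Bigl(2-\frac1{m-1}\Bigr)kh^{m-1}.$$
Now change one leg to type $\ell$. Delete any vertex of that leg, any vertex of the rider, a label in $\{1,\dots,\ell-1\}$ of the central block, and a label in $\{0,\dots,\ell-2\}$ of each other leg. For large $k$ every such set is a cover. The new tree therefore has at least $k^2(\ell-1)^{m-2}\sim2kh^{m-1}$ minimum covers.
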